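\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\MM{{\mathbb M}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\bd{{\mathbf d}}
\def\Res{{\rm Res}}

\title{Universality of Subresultants and Generic Monomial Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ generic polynomials of degrees $d_1,\dots,d_n$ in $n$ variables, we study which sets of $d_1\cdots d_n$ monomials are bases of the quotient ring, that is, which subresultants are not identically zero. We prove that this problem is universal as soon as $n\ge2$: after a monomial change of variables, every integer polynomial is a factor of a subresultant, with a cofactor that is non-zero in every characteristic. Recognizing generic monomial bases is therefore polynomial-time equivalent to Edmonds' problem on symbolic determinants. For $n\ge5$ this remains true for sets closed under division. It is undecidable whether a family of sets defined by linear inequalities and congruences consists of generic bases. In contrast, in characteristic zero we determine all generic bases closed under division in two variables, and we show that in three variables every set closed under division with the expected number of monomials in each degree is a generic basis.
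\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_n$ be polynomials of degrees $d_1,\dots,d_n$ in the variables $x_1,\dots,x_n$ over a field $\KK$. If their leading forms have no common projective zero, the quotient of the polynomial ring by $(f_1,\dots,f_n)$ has dimension $\bd:=d_1\cdots d_n$. Elimination methods in the tradition of \citet{Bez} work by linear algebra in this quotient, starting from a monomial basis that is chosen from the degrees alone.

\citet{DJ} showed that a set $\MM$ of $\bd$ monomials is a basis exactly when two polynomials in the coefficients of the system do not vanish: the resultant of the leading forms, and a multivariate subresultant $\Delta_\MM$. This leaves a prior question. For which $\MM$ is $\Delta_\MM$ different from the zero polynomial? We call these sets \emph{generic bases}. The question, along with that of the irreducibility of subresultants, goes back to \citet{Cha95}; see \citet{BD}.

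The known answers concern special sets or special degrees. \citet{Mac02} treated the box $\{x^\alpha:\alpha_i<d_i\}$, and \citet{BU} found other generic bases in two and three variables, also defined by linear inequalities. For sparse systems there are the mixed bases of \citet{ER} and \citet{PS}. For generic forms, \citet{Cha94} proved that in degrees close to the top one every set of the right size is a basis, and \citet{BD} proved irreducibility of the subresultants in almost the same range. The conjecture of \citet{MS} predicts that one particular set, closed under division, is always a generic basis.

We show that the general question is as complicated as it could be. If $n=1$, every set is a generic basis, by a Vandermonde determinant. For each $n\ge2$ and each integer polynomial $P$, we construct a set $\MM$ with
$$\Delta_\MM=G\cdot P(\mu_1,\dots,\mu_\ell),$$
where the $\mu_i$ are independent Laurent monomials in the coefficients and $G$ is non-zero in every characteristic (Theorem \ref{main}). The construction is efficient, and it has the following consequences.
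\begin{itemize}
\item Recognizing generic bases in two variables is polynomial-time equivalent to the problem of \citet{Edm}: decide whether a matrix of linear polynomials has non-zero determinant. Thus any efficiently checkable combinatorial criterion would solve one of the central problems of derandomization \citep[see][]{KI}.
\item The hypersurfaces $\Delta_\MM=0$ exhibit every hypersurface singularity defined over $\ZZ$, and a generic basis can fail in any prescribed finite set of positive characteristics.
\item No algorithm decides whether a rule given by linear inequalities and congruences produces a generic basis for all degrees.
\end{itemize}

The bases used in practice, such as those coming from Gr\"obner or border bases, are \emph{staircases}: they contain every divisor of each of their elements. Our second main result is that recognizing generic bases among staircases is still equivalent to Edmonds' problem when $n\ge5$ (Theorem \ref{stair} and Corollary \ref{edmonds}). In few variables, staircases behave well. In characteristic zero, counting monomials by degree gives a complete answer for $n=2$, and for $n=3$ every staircase with the Hilbert function of a complete intersection is a generic basis (Theorems \ref{two} and \ref{three}). We do not settle the case of arbitrary staircases in three or four variables, and our results do not decide the conjecture of Moreno-Soc\'{\i}as.

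The construction rests on the fact that the norm of a polynomial under a finite subgroup of the torus is an unusually sparse multiple of it. The simplest instance, that $1+x_1+x_2$ divides $1+x_1^3+x_2^3-3x_1x_2$, was used by \citet{MR} to show that a natural counting condition does not describe monomial independence modulo a linear form; see also \citet{FGGM}. We combine many norms so as to simulate products of elementary matrices, in the spirit of \citet{BC}. Universality of singularities is meant in the sense of \citet{Vak}. Hardness results for the resultant itself are due to \citet{GKP}; they concern given coefficients and an unbounded number of variables.

Section \ref{prel} collects the facts we need. Section \ref{norms} studies the sparse multiples of a generic polynomial in two variables, and Section \ref{univ} uses them to prove the universality theorem. Section \ref{five} deals with staircases in five or more variables, and Section \ref{cons} draws the consequences listed above. In Section \ref{low} we return to the bases of Macaulay and of Bikker and Uteshev, and prove the results in two and three variables.

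\section{Preliminary Results}\label{prel}

We identify a monomial with its exponent in $\NN^n$. For a set $\MM$ of monomials, $\MM_j$ and $\MM_{\le j}$ are its subsets of elements of degree $j$ and of degree at most $j$. Put
$$\MM^0:=\{\alpha\in\NN^n:\alpha_i<d_i\text{ for all }i\},\qquad h(j):=\#\MM^0_j,\qquad H(j):=\#\MM^0_{\le j},$$
and $\rho:=\sum(d_i-1)$. The generic system is $f_i=\sum_{|\alpha|\le d_i}c_{i,\alpha}x^\alpha$, with indeterminate coefficients. Let $\cA:=\KK(c)[x]/(f_1,\dots,f_n)$, and let $\cA_{\le j}$ be the image in $\cA$ of the polynomials of degree at most $j$. A set $\MM$ of $\bd$ monomials is a \emph{generic basis over $\KK$} if it is a basis of $\cA$.

We write $\Res\in\ZZ[c]$ for the resultant of the leading forms. We write $\Delta_\MM\in\ZZ[c]$ for the subresultant of the homogenized system attached to $\MM$, taken in the largest degree occurring in $\MM$.

\begin{proposition}\label{facts}
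Let $\MM$ be a set of $\bd$ monomials.
\begin{enumerate}
\item For a system over any field, $\MM$ is a basis of the quotient ring if and only if $\Res\cdot\Delta_\MM$ does not vanish at the system.
\item If the largest degree in $\MM$ is $\rho$, then $\Delta_\MM/\Delta_{\MM^0}$ is, up to sign, the determinant of $\MM$ in the basis $\MM^0$ of $\cA$.
\item The graded ring of the filtration $(\cA_{\le j})$ is the quotient by the leading forms, and $\MM^0_{\le j}$ is a basis of $\cA_{\le j}$.
\end{enumerate}
\end{proposition}

Part 1 is \citet[Theorem 4.1]{DJ}. Part 2 holds because the two subresultants are maximal minors of one Macaulay matrix, divided by the same extraneous factor \citep[proof of Theorem 5.2]{DJ}. Part 3 holds because the leading forms are a regular sequence specializing to $x_1^{d_1},\dots,x_n^{d_n}$.

By Part 1, a set that is a basis for one system over an extension of $\KK$ is a generic basis over $\KK$. By Part 3, a set consisting of $h(j)$ monomials of each degree $j\le s$ is a basis of $\cA_{\le s}$ if and only if it is a basis modulo the leading forms in each of these degrees.

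The next lemma is a variant of the acyclic matching argument of \citet{FL}.

\begin{lemma}\label{toeplitz}
Let $A\subset\ZZ^n$ and $B\subset\{1,2\}\times\ZZ^n$ be finite sets of the same size, and let the $c_{i,\gamma}$, $\gamma\in\ZZ^n$, be indeterminates. The matrix $(c_{i,\alpha-\beta})_{\alpha\in A,\,(i,\beta)\in B}$ is non-singular over every field.
\end{lemma}

\begin{proof}
Order $\ZZ^n$ lexicographically and fix an $i$ occurring in $B$. Take the largest $\alpha\in A$ and the smallest $\beta$ with $(i,\beta)\in B$. The variable $c_{i,\alpha-\beta}$ occurs in exactly one entry, and its cofactor is non-zero by induction.
\end{proof}

Polynomials will be given by algebraic branching programs. A \emph{program} for $P\in\ZZ[u_1,\dots,u_\ell]$ is a directed multigraph on $\{1,\dots,w\}$, $w\ge2$, whose edges $i\to j$ have $i<j$ and carry labels in $\{1,-1,u_1,\dots,u_\ell\}$, such that $P$ is the sum, over all paths from $1$ to $w$, of the product of the labels. Its size is $w+\ell$ plus the number of edges. Every integer polynomial has a program. For the determinant of a matrix whose entries are integer polynomials of degree at most one, a program can be computed in polynomial time \citep{MV}; integer constants are produced from their binary expansions.

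\section{Sparse Multiples of a Generic Polynomial}\label{norms}

In this section there are two variables. Put $T_j:=\{(a,b)\in\NN^2:a+b\le j\}$. Fix an integer $w\ge2$ and an even integer $p\ge6$, and set
$$d:=2p+4,\qquad v:=(p,1),\qquad \omega:=(1,d-1),\qquad \pi(a,b):=(d-1)a-b.$$
Let $f=\sum_{\alpha\in T_d}c_\alpha x^\alpha$ be generic, and put $c_\alpha:=0$ for $\alpha\notin T_d$.

The kernel of $\pi$ on $\ZZ^2$ is $\ZZ\omega$, so two monomials are congruent modulo $x^\omega-1$ exactly when they have the same image under $\pi$. We will later use the specialization $f=x^\omega-1$ to show that a certain set supports no multiples of $f$ other than the intended ones. Note that $\pi(v)>0$ and $\pi(T_d)\subset[-d,d(d-1)]$.

\begin{lemma}\label{window}
For $0\le a\le p-2$ put $e_a:=(a,2)$, and let $j\in\ZZ$.
\begin{enumerate}
\item We have $e_a+jv\in T_d$ if and only if $j\in\{0,1\}$ or $(a,j)=(0,2)$.
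\item If $\pi(e_a+jv)\in\pi(T_d)$, then $e_a+jv\in T_d$.
\item The map $\pi$ is injective on $T_d\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate, and Part 3 holds because $\omega$ has degree $d$. For Part 2, we have
$$\pi(e_a-v)\le-2(d-1)-1<-d,\qquad \pi(e_a+3v)\ge3p(d-1)-5>d(d-1),$$
because $3p\ge d+2$. Only the case $j=2$, $a\ge1$ remains. Here $(a+2p,4)+i\omega$ has degree greater than $d$ if $i\ge0$, and a negative coordinate if $i<0$.
\end{proof}

Set $R:=2wd^2$, and let $k$ be the least power of $2$ greater than $3dR$. For $g\in\{1,2\}$ define
$$\chi_g:\ZZ^2\to\ZZ/k,\qquad \chi_g(a,b):=a-pb+(g-1)\,b\,k/2,\qquad \Lambda_g:=\ker\chi_g .$$
Then $gv\in\Lambda_g$, and $\chi_g(\omega)$ is odd, hence invertible. With $\zeta$ a primitive $k$th root of unity in $\CC$, consider the norm
$$f^{(g)}:=\prod_{j=0}^{k-1}\ \sum_{\alpha\in T_d}\zeta^{j\chi_g(\alpha)}c_\alpha x^\alpha .$$
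By Galois invariance, $f^{(g)}$ is a multiple of $f$ in $\ZZ[c][x_1,x_2]$. It is invariant under $x^\alpha\mapsto\zeta^{\chi_g(\alpha)}x^\alpha$, so it is supported on $\Lambda_g\cap T_{kd}$. Since $d$ is even, its coefficients at $(0,0)$, $(kd,0)$, $(0,kd)$ are $c_{(0,0)}^k$, $c_{(d,0)}^k$, $c_{(0,d)}^k$.

\begin{lemma}\label{wire}
Let $m$ be a multiple of $g$ with $0\le m<2w$. Put $Y:=\{0,gv,2gv,\dots,mv\}$ and $W:=\Lambda_g\cap T_{kd+m(p+1)}$. Then $W$ contains the support of $x^\beta f^{(g)}$ for every $\beta\in Y$, and:
\begin{enumerate}
\item $\pi$ is injective on $W\setminus Y$;
\item if $\alpha\in W$ and $\pi(\alpha)\le\pi(0,kd)+2R$, then $\alpha\in(0,kd)+Y$;
\item if $\alpha\in W$ and $\pi(\alpha)\ge\pi(kd,0)-2R$, then $\alpha\in(kd,0)+Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion on supports is clear. Put $\eta:=m(p+1)\le R$. If $(a,b)\in\Lambda_g$ and $|a|,|b|\le3R$, then $|a-pb|<k/2$. This forces $(g-1)b$ to be even and $a=pb$, so $(a,b)\in\ZZ gv$. If in addition one coordinate is non-negative and $a+b\le\eta$, then $(a,b)\in Y$.

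Suppose that $\alpha$ and $\alpha+j\omega$ lie in $W$, with $j>0$. Then $k$ divides $j$, so $|\alpha|\le\eta$ and $\alpha\in Y$. This proves Part 1.

Now let $\alpha=(a,b)\in W$ and $\sigma:=kd+\eta-a-b\ge0$. We have
$$\pi(\alpha)-\pi(0,kd)=da+\sigma-\eta,\qquad \pi(kd,0)-\pi(\alpha)=db+(d-1)(\sigma-\eta).$$
In Part 2 we get $a+\sigma\le3R$, and the first paragraph applies to $\alpha-(0,kd)=(a,\eta-\sigma-a)$. In Part 3 we get $b+\sigma\le3R$, and it applies to $\alpha-(kd,0)=(\eta-\sigma-b,b)$.
\end{proof}

\section{Universality of Subresultants}\label{univ}

We regard $T_j$ as a set of monomials in the first two of the variables $x_1,\dots,x_n$. The \emph{coefficient torus} is the set of systems all of whose coefficients are non-zero.

\begin{theorem}\label{main}
From a program for $P\in\ZZ[u_1,\dots,u_\ell]$ one can compute, in polynomial time, integers $d\le t$ and a set $N\subset T_t$ with the following property. Let $n\ge2$, $d_1=d$ and $d_2,\dots,d_n>t$, and put $\MM:=(\MM^0\setminus T_t)\cup N$. Then $\#\MM=\bd$ and
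$$\Delta_\MM=G\cdot P(\mu_1,\dots,\mu_\ell),\qquad G\in\ZZ[c^{\pm1}].$$
Here $\mu_1,\dots,\mu_\ell$ are Laurent monomials that form part of a coordinate system on the coefficient torus. Over any algebraically closed field, $G\cdot\Res$ does not vanish identically on any fiber of $\mu=(\mu_1,\dots,\mu_\ell)$.

In particular, $\MM$ is a generic basis over $\KK$ if and only if $P\ne0$ in $\KK[u_1,\dots,u_\ell]$.
\end{theorem}

We use the notation of Section \ref{norms}, with $w$ the number of vertices of the program and $p:=2\ell+6$. Put
$$\lambda_a:=\frac{c_{e_a}}{c_{e_a+v}},\qquad \mu_j:=\frac{\lambda_{j+2}}{\lambda_1},\qquad \nu:=\frac{\lambda_2}{\lambda_1},\qquad \theta:=(\nu-1)\frac{c_{e_0+2v}}{c_{e_0}} .$$
We first express $P$ through a linear system whose coefficients are coefficients of $f$. We then realize this system by multiples of $f$.

\subsection{Products of Bidiagonal Matrices}

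A \emph{layer} is a sequence $\sigma=(a_1,\dots,a_w)$ in $\{0,\dots,p-2\}$ with $a_w\ne0$. It defines $w$ equations in the unknowns $z_1,\dots,z_{2w}$:
\begin{equation}\label{layer}
c_{e_a}z_q+c_{e_a+v}z_{q+1}+c_{e_a+2v}z_{q+2}=0,\qquad (a,q)=(a_j,2j-1),\quad j=1,\dots,w.
\end{equation}
By Lemma \ref{window}, the third term is present only when $a=0$. The equations say that $z_{\rm even}=-B_\sigma z_{\rm odd}$, where $B_\sigma$ is an invertible upper bidiagonal matrix. Its entry $(j,j)$ is $\lambda_{a_j}$. Its entry $(j,j+1)$ is $c_{e_0+2v}/c_{e_0+v}$ if $a_j=0$, and $0$ otherwise.

\begin{lemma}\label{word}
One can compute in polynomial time layers $\sigma_1,\dots,\sigma_{2r}$, $r\ge1$, such that the entry $(1,w)$ of $B_{\sigma_{2r}}^{-1}B_{\sigma_{2r-1}}\cdots B_{\sigma_2}^{-1}B_{\sigma_1}$ is $\theta^{w-1}P(\mu)$.
\end{lemma}

\begin{proof}
Call the matrices $B_{\sigma'}^{-1}B_\sigma$ generators. They include the identity and are closed under inversion. Let $K_i(\xi)$, respectively $E_{ij}(\xi)$ for $i<j$, be the identity matrix with the entry $(i,i)$, respectively $(i,j)$, replaced by $\xi$.

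Take $\sigma'=(1,\dots,1)$, and let $\sigma$ differ from it in place $i$ only. We find that $K_i(\nu)$, all the $K_i(\mu_j)$, and for $i<w$ the matrix $X_i:=K_i(\lambda_0/\lambda_1)E_{i,i+1}(c_{e_0+2v}/c_{e_0})$, are generators. Moreover
$$X_i^{-1}K_i(\nu)X_iK_i(\nu)^{-1}=E_{i,i+1}(\theta).$$
The commutator of $E_{il}(\xi)$ and $E_{lj}(\xi')$ is $E_{ij}(\xi\xi')$. Splitting the interval $[i,j]$ in halves, we write $E_{ij}(\theta^{j-i})$ as a product of $O(w^2)$ generators. Inverting it, or conjugating it by $K_i(\mu_l)$, gives $E_{ij}(\theta^{j-i}\xi)$ for each $\xi\in\{1,-1,\mu_1,\dots,\mu_\ell\}$.

Attach such a matrix to every edge $i\to j$ of the program, with $\xi$ its label evaluated at $u=\mu$. Multiply these matrices from left to right in order of increasing $i$. The entry $(1,w)$ of the product is the sum over all paths from $1$ to $w$, and each path carries the factor $\theta^{w-1}$.
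\end{proof}

\subsection{Monomial Bases Modulo One Polynomial}

Consider the matrix whose rows are the coefficient vectors of the $x^\beta f$, $\beta\in T_{t-d}$, and whose columns are indexed by $T_t$. For $S\subset T_t$ with $\#S=\#T_t-\#T_{t-d}$, let $\nabla_S\in\ZZ[c]$ be the minor obtained by deleting the columns in $S$. It vanishes exactly when a non-zero multiple of $f$ is supported on $S$. We write $\doteq$ for equality up to a sign and a Laurent monomial in the coefficients.

\begin{proposition}\label{curve}
One can compute in polynomial time an integer $t$ and sets $N,N_0\subset T_t$ of size $\#T_t-\#T_{t-d}$ such that
$$\nabla_N\doteq(\nu-1)^{w-1}\,\nabla_{N_0}\,P(\mu),$$
and $\nabla_{N_0}$ takes the value $\pm1$ at $f=x^\omega-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of multiples of $f$.} List the $L:=2rw$ equations of the layers of Lemma \ref{word} in order, and let $(a(i),q(i))$ be the pair that defines the $i$th one in \eqref{layer}. For $1\le i<L$, let $Q_i$ be the whole of $\{1,\dots,2w\}$ if $w$ does not divide $i$, the set of its even elements if $i/w$ is odd, and the set of its odd elements if $i/w$ is even. Each $Q_i$ is an arithmetic progression with difference $g_i\in\{1,2\}$. Put
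$$o_i:=(ikd,(L+1-i)kd),\qquad b_i:=o_i-(0,kd)=o_{i+1}-(kd,0).$$
We call the points $o_i+qv$, with $1\le i\le L$ and $1\le q\le2w$, \emph{ports}. We call \emph{relations} the following multiples of $f$:
\begin{equation}\label{rel}
x^{o_i+q(i)v-e_{a(i)}}f\quad(1\le i\le L),\qquad\quad x^{b_i+qv}f^{(g_i)}\quad(1\le i<L,\ q\in Q_i).
\end{equation}
Their number is $L+2w(L-1)-w(2r-1)=2wL-w$. The exponent of the monomial factor in \eqref{rel} is the \emph{base point} of the relation, and $O$ is the set of base points.

The $i$th relation of the first kind has support $F_i:=o_i+q(i)v-e_{a(i)}+T_d$. Those of the second kind with index $i$ are supported on $W_i:=b_i+(\min Q_i)v+W$, where $W$ is the set of Lemma \ref{wire} for $g=g_i$ and $m=\max Q_i-\min Q_i$. Let $U\subset\NN^2$ be the union of all the $F_i$ and $W_i$, and let $t$ be the largest degree in $U$. Since $w\ge2$, for each $i$ one of $Q_{i-1},Q_i$ is defined and equals $\{1,\dots,2w\}$. So $U$ contains all the ports.

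\smallskip
\emph{Step 2: $\pi$ maps $U\setminus O$ bijectively onto $\pi(U)$.} Consider the strips
$$\Sigma_i:=\{\alpha:|\pi(\alpha)-\pi(o_i)|\le R\}.$$
They are disjoint, because $\pi(o_{i+1})-\pi(o_i)=kd^2>2R$. We have $0<q\pi(v)\le wd^2$ for $1\le q\le2w$, and $\pi(T_d)$ lies in an interval of length $d^2$. Hence $F_i$ and the ports $o_i+qv$ lie in $\Sigma_i$. By Parts 2 and 3 of Lemma \ref{wire}, a point of $W_i$ either is a port in $\Sigma_i$ or $\Sigma_{i+1}$, or lies strictly between these two strips.

Take two points of $U\setminus O$ with the same image. If they lie between two strips, they belong to the same $W_i$ and coincide by Part 1 of Lemma \ref{wire}. If they lie in $\Sigma_i$, each is a port or a point of $F_i$. Distinct ports have distinct images. A port with the same image as a point of $F_i$ lies in $F_i$, by Part 2 of Lemma \ref{window}. Finally, $\pi$ is injective on $F_i\setminus O$ by Part 3 of that lemma. So the two points coincide.

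Each strip contains one base point of the first kind. The base points $b_i+qv$ lie strictly between $\Sigma_i$ and $\Sigma_{i+1}$, as $\pi(b_i)=\pi(o_i)+kd$. Thus the base points of distinct relations have distinct images. A base point $\alpha$ has the same image as $\alpha+\omega\in F_i$ or $\alpha+k\omega\in W_i$, according to its kind, and this second point is not in $O$. So $\pi(U\setminus O)=\pi(U)$.

Let $C$ be the set of $\alpha\in T_t$ with $\alpha-\omega\notin\NN^2$ and $\pi(\alpha)\notin\pi(U)$. Then $N_0:=(U\setminus O)\cup C$ contains exactly one point of each fiber of $\pi$ on $T_t$. Over every field, it is therefore a basis of the polynomials of degree at most $t$ modulo $x^\omega-1$. So it has the required size, and $\nabla_{N_0}=\pm1$ at $f=x^\omega-1$.

\smallskip
\emph{Step 3: the coefficients at the ports.} For a set $S\subset U$, let $\cR_S$ be the matrix of coefficients of the relations at the points of $S$. Attach an unknown $z^i_q$ to the port $o_i+qv$, and read the coefficients of each relation at the ports as a linear equation. The $i$th relation of the first kind gives the $i$th equation \eqref{layer}, in the unknowns $z^i$. The points $(0,kd)+jv$ and $(kd,0)+jv$ lie in $T_{kd}$ only for $j=0$. So, by Step 2, the relations of the second kind give
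$$c_{(0,d)}^k\,z^i_q+c_{(d,0)}^k\,z^{i+1}_q=0,\qquad q\in Q_i .$$
After rescaling each vector $z^i$ by a power of $-(c_{(0,d)}/c_{(d,0)})^k$, these say $z_q^{i+1}=z_q^i$ for $q\in Q_i$. Thus the equations of a layer share all their unknowns, and consecutive layers share alternately the even and the odd ones. For each choice of $z^1_{\rm odd}$ there is exactly one solution, and it has
$$z^L_{\rm odd}=B_{\sigma_{2r}}^{-1}B_{\sigma_{2r-1}}\cdots B_{\sigma_2}^{-1}B_{\sigma_1}\,z^1_{\rm odd}.$$

Let $\Pi'$ be the set of ports other than the $o_1+qv$ with $q$ odd. The matrix $\cR_{\Pi'}$ is square. It stays invertible whenever the $c_\alpha$, $\alpha\in T_d$, take non-zero values in any field, so $\det\cR_{\Pi'}\doteq1$. Let $\Pi$ be obtained from $\Pi'$ by removing $o_L+v$ and adding $o_1+(2w-1)v$. Cramer's rule for the unknown $z^L_1$, with $z^1_{\rm odd}=(0,\dots,0,1)$, together with Lemma \ref{word}, gives
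$$\det\cR_\Pi\doteq\theta^{w-1}P(\mu)\doteq(\nu-1)^{w-1}P(\mu).$$

\smallskip
\emph{Step 4: exchanging $O$ and $\Pi$.} Put $N:=(U\setminus\Pi)\cup C$. It has the same size as $N_0$. The base point of a relation is its only monomial of lowest degree. Ordering the base points by degree, we see that $\cR_O$ is triangular, with powers of $c_{(0,0)}$ on the diagonal. So $\det\cR_O\doteq1$, and the relations are linearly independent.

Extend them to a basis, over $\QQ(c)$, of the multiples of $f$ of degree at most $t$. Passing to this basis multiplies all maximal minors by one non-zero factor. The relations are supported on $U$. Hence the minors complementary to $N$ and to $N_0$ become block triangular, with first blocks $\cR_\Pi$ and $\cR_O$, and with the same second block on the columns $T_t\setminus(U\cup C)$. Therefore
$$\nabla_N\,\det\cR_O=\pm\nabla_{N_0}\,\det\cR_\Pi ,$$
which is the stated formula. The numbers $d$, $k$, $L$, and hence $t$, are polynomially bounded in the size of the program.
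\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{curve} to $f:=f_1(x_1,x_2,0,\dots,0)$. As $d_2>t$, the set $S:=\MM^0\cap T_t$ is $\{(a,b)\in T_t:a<d\}$. It has the same size as $N$, so $\#\MM=\bd$. Also, $\nabla_S$ is a power of $c_{(d,0)}$ up to sign.

Divide a monomial of $N$ by $f_1$, as a polynomial in $x_1$. The remainder has degree less than $d$ in $x_1$ and total degree at most $t$, so it is supported on $\MM^0$. Its part supported on $S$ is obtained by setting $x_3=\dots=x_n=0$, and is the remainder modulo $f$. Hence the determinant of $\MM$ in the basis $\MM^0$ equals the determinant of $N$ in the basis $S$ modulo $f$, which is $\pm\nabla_N/\nabla_S$. The largest degree in $\MM$ is $\rho$, since $\rho>t$. Proposition \ref{facts} now gives the formula, with
$$G\doteq(\nu-1)^{w-1}\,\nabla_{N_0}\,\Delta_{\MM^0}.$$

We may replace the coordinates $c_{e_{j+2}}$ of the torus by the $\mu_j$, so the fibers of $\mu$ are irreducible, and $\nu$ is non-constant on each of them. Scaling $c_{e_{j+2}}$ and $c_{e_{j+2}+v}$ together preserves $\mu$. So the closure of each fiber contains every system in which these $2\ell$ coefficients vanish. In particular it contains a system with $f=x^\omega-1$, where $\nabla_{N_0}\ne0$, and the system $f_i=x_i^{d_i}$, where $\Res\cdot\Delta_{\MM^0}\ne0$. No factor of $G\cdot\Res$ vanishes identically on the fiber.
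\end{proof}

\section{Staircases in Five or More Variables}\label{five}

The sets of Theorem \ref{main} are far from being staircases, and a staircase that supports a non-zero multiple of $f$ already supports $f$. To transfer the construction to staircases we use two equations of the same degree. The plane curve will appear inside a combination of their leading forms.

\begin{theorem}\label{stair}
Fix $n\ge5$. From a program for $P\in\ZZ[u_1,\dots,u_\ell]$ one can compute, in polynomial time, degrees $d_1,\dots,d_n$ and a staircase $\MM$ of $\bd$ monomials such that, for every field $\KK$, the set $\MM$ is a generic basis over $\KK$ if and only if $P\ne0$ in $\KK[u_1,\dots,u_\ell]$.
\end{theorem}

We will build $\MM$ up to some degree $s$, and complete it with powers of $x_n$ by means of the next lemma.

\begin{lemma}\label{tail}
Let $n\ge2$. Suppose that $2\le d_i\le s+1$ for $i<n$ and $d_n=n(s+1)$, and put $e:=\bd-H(s)$. Over every field, $x_n^{s+1},\dots,x_n^{s+e}$ is a basis of $\cA/\cA_{\le s}$.
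\end{lemma}

\begin{proof}
It suffices to find one system, over an extension of $\KK$, for which these powers together with $\MM^0_{\le s}$ are a basis. Put $\delta:=d_1\cdots d_{n-1}$ and $\eta:=H(s)\le(s+1)\delta$. Then $e\ge2$. Let $F_0(Y)$ be monic of degree $\eta$ with indeterminate roots, let $\gamma$ and $\tau$ be further indeterminates, and set
$$F(Y):=Y^{\bd}+\tau^{e-1}Y^{\eta+1}+\gamma\,\tau^eF_0(Y).$$
Take $f_i:=x_i^{d_i}-x_{i+1}$ for $i<n$, so that $x_i=Y^{d_1\cdots d_{i-1}}$ modulo these equations, with $Y=x_1$. Then $Y^\bd=x_n^{d_n}$. Each $Y^j$ with $j\le\eta+1<(s+2)\delta$ is the class of a monomial of degree at most $s+1+\sum_{i<n}(d_i-1)\le d_n$. So $F$ is the class of a polynomial $f_n$ of degree $d_n$, and the quotient ring of the system is the polynomial ring in $Y$ modulo $F$.

The roots $\xi_1,\dots,\xi_e$ of $Y^e+Y+\gamma$ are transcendental over the prime field, hence non-zero and simple. Their $\delta$th powers are distinct: if $\xi$ and $\zeta\xi$ were roots, with $\zeta\ne1$ a root of unity, then $(\zeta^e-1)\xi^e+(\zeta-1)\xi=0$ and $\xi$ would be algebraic.

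At $1/\tau=0$, the polynomials $\tau^{-e}F(Y)$ and $\tau^{-\bd}F(\tau Y)$ become $\gamma F_0(Y)$ and $Y^\eta(Y^e+Y+\gamma)$. By Hensel's lemma, $F$ has $\eta$ roots that are power series in $1/\tau$ with the roots of $F_0$ as constant terms, and $e$ roots of the form $\tau(\xi_i+O(1/\tau))$.

Evaluate our $\bd$ monomials at these roots. Those of $\MM^0_{\le s}$ are distinct powers of $Y$ with exponents at most $s\delta$, and the others are $Y^{(s+1)\delta},\dots,Y^{(s+e)\delta}$. In the Laplace expansion of the determinant along the last $e$ roots, the highest power of $\tau$ arises only from pairing them with the last $e$ monomials. Its coefficient is, up to sign, $\det(\xi_i^{(s+j)\delta})$ times a generalized Vandermonde determinant in the roots of $F_0$. Both are non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stair}]
Take $d,t,N$ from Proposition \ref{curve} and put $t_0:=t-d$. Homogenize $N$ to a set $\widetilde N$ of monomials of degree $t$ in $X:=(x_1,x_2,x_3)$. By that proposition:
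\begin{itemize}
\item[($*$)] a form of degree $d$ in $X$ with algebraically independent coefficients over $\KK$ has a non-zero multiple supported on $\widetilde N$ if and only if $P=0$ in $\KK[u]$.
\end{itemize}
For an integer $m>t$ to be chosen, set
$$D:=(n+2)m,\quad s:=D+m,\quad d_1=d_2:=D,\quad d_3=\dots=d_{n-1}:=s+1,\quad d_n:=n(s+1).$$
Let $g_1,g_2$ be the leading forms of $f_1,f_2$. For $0\le j\le m$, let $\Phi_j$ be the matrix of $(q_1,q_2)\mapsto q_1g_1+q_2g_2$ on pairs of forms of degree $j$. Its rows are indexed by the monomials $\alpha$ of degree $D+j$, and its columns by the pairs $(i,\beta)$ with $|\beta|=j$. Its entry is $c_{i,\alpha-\beta}$ if $x^\beta$ divides $x^\alpha$, and $0$ otherwise. As $j<D$, the $2\binom{j+n-1}{n-1}$ columns are independent. A set of $h(D+j)$ monomials of degree $D+j$ is a basis modulo the leading forms exactly when the remaining rows of $\Phi_j$ form a non-singular matrix.

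\smallskip
\emph{Step 1: making room in degree $s$.} For $j\le m$, let $L_j$ consist of the $2\binom{j+n-1}{n-1}$ lexicographically largest monomials of degree $2m+j$. These sizes are the dimensions of graded pieces of the ideal $(x_1^{2m},x_2^{2m})$, so $x_iL_{j-1}\subset L_j$ by the theorem of \citet{Mac27} on lexicographic segments. Put $L':=\bigcup_ix_iL_{m-1}$.

When a lexicographic segment is multiplied by all the variables, its size grows by $\sum_\alpha(n-\max\alpha)$, where $\alpha$ runs over the segment and $\max\alpha$ is the largest index of a variable in $x^\alpha$. This growth is monotone in the segment. Let $r$ be the least integer with $\binom{r+n-1}{n-1}\ge\#L_{m-1}$, so that $r\sim2^{1/(n-1)}m$. Comparing $L_{m-1}$ with the segment of all multiples of $x_1^{3m-1-r}$, we get $\#L'-\#L_{m-1}\le\binom{r+n-1}{n-2}$. Hence
$$\#L_m-\#L'\ \ge\ 2\binom{m+n-2}{n-2}-\binom{r+n-1}{n-2}\ \sim\ \bigl(2-2^{\frac{n-2}{n-1}}\bigr)\frac{m^{n-2}}{(n-2)!}.$$
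We can therefore choose $m>t$, polynomially bounded in $t$, with
\begin{equation}\label{room}
\#L_m-\#L'\ge2(m+1)(t+1)^3 .
\end{equation}

\smallskip
\emph{Step 2: a block of $\Phi_m$ that detects $P$.} Let $B$ be the set of columns $(i,\beta)$ such that $x^\beta$ involves only $X,x_4,x_5$ and has degree at most $t$ in $X$. For each $b\in\NN^3$ with $|b|\le t$, exactly $2(m-|b|+1)$ of them have $X$-part $X^b$. Write
$$[a,l]:=X^ax_4^l\,x_5^{s-|a|-l},\qquad I_j:=\{m,m+1,\dots,m+2(m-j)+1\},$$
and consider the sets of rows
\begin{align*}
A_0&:=\{[a,l]:|a|\le t,\ l\in I_{|a|}\},\\
A_1&:=A_0\setminus\{[a,m]:|a|=t_0\},\\
A_2&:=\{[a,5m]:|a|=t,\ a\notin\widetilde N\}.
\end{align*}
We have $\#A_2=\binom{t_0+2}2$, so $A:=A_1\cup A_2$, $A_0$ and $B$ have the same size. These rows vanish outside the columns $B$. In all of them the exponents of $x_4$ and $x_5$ are at least $m$. So their entry in a column of $B$ with $X$-part $X^b$ is non-zero exactly when $X^b$ divides $X^a$.

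We claim that the block $A\times B$ is singular if and only if $P=0$ in $\KK[u]$. The block $A_0\times B$ is block triangular with respect to the $X$-parts, and its diagonal blocks are non-singular by Lemma \ref{toeplitz}. So the kernel of $A_1\times B$ has dimension $\binom{t_0+2}2$.

To describe this kernel, we look for a pair $\kappa=(\kappa_1,\kappa_2)$ of forms of degree $m-t_0$ in $X,x_4,x_5$, of degree at most $d$ in $X$. Let $\varphi_{a,l}$ be the coefficient of $X^ax_4^lx_5^{s-t_0-|a|-l}$ in $\kappa_1g_1+\kappa_2g_2$. We require
$$\varphi_{a,l}=0\qquad\text{for }|a|\le d,\quad l\in I_{t_0+|a|},\quad (a,l)\ne(0,m).$$
There is one equation fewer than there are unknowns. So there is a solution $\kappa\ne0$ over the field $\KK'$ generated over $\KK$ by the $c_{i,\alpha}$ with $\alpha_4<4m$. It does not vanish at $X=0$. Otherwise the equations for an $X$-part of least degree in $\kappa$ would contradict the non-singularity of a diagonal block.

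For each form $q(X)$ of degree $t_0$, the pair $q\kappa$ lies in the kernel of $A_1\times B$. By dimension, these pairs are the whole kernel. The value of the row $[a,5m]\in A_2$ on $q\kappa$ is the coefficient of $X^a$ in $q\phi$, where
$$\phi:=\sum_{|a|=d}\varphi_{a,5m}X^a .$$
Each $\varphi_{a,5m}$ is a $\KK'$-linear form in the $c_{i,\alpha}$ with $\alpha_4\ge4m$. Since $\kappa$ does not vanish at $X=0$, it involves some $c_{i,\alpha}$ with $X$-part $X^a$, and this variable occurs in no other coefficient of $\phi$. So the coefficients of $\phi$ are algebraically independent, and the claim follows from ($*$).

\smallskip
\emph{Step 3: the staircase.} By \eqref{room}, there is a set $L''$ with $L'\subset L''\subset L_m$ and $\#L''=\#L_m-\#B$. With $y:=(x_1\cdots x_n)^m$, put
$$J_j:=yL_j\quad(0\le j<m),\qquad J_m:=yL''\cup A.$$
The last union is disjoint because $t<m$. Let $\MM'$ be the set of monomials of degree at most $s$ lying in no $J_j$. Since $x_iJ_{j-1}\subset J_j$, it is a staircase. It has $h(j)$ elements of each degree $j\le s$. It contains $x_n^s$, because every excluded monomial is divisible by $x_4x_5$.

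A row divisible by $y$ has no zero entries. By Lemma \ref{toeplitz}, the rows $J_j$ of $\Phi_j$ form a non-singular matrix for $j<m$. The rows $J_m$ of $\Phi_m$ form a block triangular matrix. One diagonal block is $A\times B$. The other has rows $yL''$, and is non-singular by the same lemma. Thus $\MM'$ is a basis of $\cA_{\le s}$ if and only if $P\ne0$ in $\KK[u]$. By Lemma \ref{tail}, the staircase $\MM:=\MM'\cup\{x_n^{s+1},\dots,x_n^{s+e}\}$ has the required property. For fixed $n$, all the data have polynomial size.
\end{proof}

\section{Complexity, Singularities and Undecidability}\label{cons}

Fix a field $\KK$. \emph{Edmonds' problem} asks whether the determinant of a given square matrix of integer polynomials of degree at most one is non-zero over $\KK$. It has an efficient randomized solution, but no deterministic polynomial-time algorithm is known for it. In the next statement, sets of monomials are given as lists, with exponents in unary.

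\begin{corollary}\label{edmonds}
For each fixed $n\ge2$, deciding from $d_1,\dots,d_n$ and $\MM$ whether $\MM$ is a generic basis over $\KK$ is equivalent to Edmonds' problem under polynomial-time many-one reductions. For each fixed $n\ge5$, the same holds when $\MM$ is required to be a staircase.
\end{corollary}

\begin{proof}
In one direction, apply Theorem \ref{main} or Theorem \ref{stair} to a program for the determinant. In the other, let $j$ be the maximum of $\rho$ and the degrees in $\MM$. Then $\MM$ is a generic basis if and only if $\MM$ and the products $x^\beta f_i$ of degree at most $j$ span all polynomials of degree at most $j$. This says that a rectangular matrix of polynomial size has full rank. Completing it to a square matrix with new indeterminates gives an instance of Edmonds' problem.
\end{proof}

\begin{corollary}\label{murphy}
\begin{enumerate}
\item For every finite set of primes there are a set of monomials in two variables, and a staircase in five variables, which fail to be generic bases in exactly those characteristics.
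\item Let $\KK$ be algebraically closed and let $V\subset\mathbb A^\ell_\KK$ be defined by an integer polynomial. There are degrees $d_1,d_2$, a set $\MM$, an open set $\Omega$ of systems with $\Res\ne0$, and a smooth surjection $\Omega\to\mathbb A^\ell_\KK$, such that $\Omega\cap\{\Delta_\MM=0\}$ is the scheme-theoretic inverse image of $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For Part 1, take $P$ to be the product of the primes. For Part 2, let $Q$ be the equation of $V$ and apply Theorem \ref{main} to $Q(u_1-u_{\ell+1},\dots,u_\ell-u_{\ell+1})$. Let $\Omega$ be the part of the coefficient torus where $G\cdot\Res\ne0$, and use the map $(\mu_j-\mu_{\ell+1})_{j\le\ell}$.
\end{proof}

The bases of \citet{Mac02} and \citet{BU} are given for all degrees at once by linear inequalities. Call \emph{linear rule} a Boolean combination of linear inequalities and congruences, with integer coefficients and fixed moduli, in $d_1,\dots,d_n,\alpha_1,\dots,\alpha_n$. It assigns to each sequence of degrees the set of exponents $\alpha$ that satisfy it.

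\begin{theorem}\label{undec}
There is no algorithm which, given a linear rule with $n=11$ that assigns $\bd$ monomials to each sequence of degrees, decides whether all these sets are generic bases over $\QQ$.
\end{theorem}

\begin{proof}
By a theorem of Matiyasevich \citep[see][]{Jon}, it is undecidable whether a polynomial $Q\in\ZZ[y_1,\dots,y_9]$ has a zero in $\NN^9$. Take a program for $Q$. For $y\in\NN^9$, replace each edge labelled by the $i$th variable with $y_i$ parallel edges labelled $1$. This gives a program for the constant $Q(y)$, with $\ell=0$ and the same number $w$ of vertices. Apply the construction of Section \ref{univ} to it.

The numbers $p,d,k$ do not depend on $y$. The list of layers is a concatenation of finitely many fixed blocks, each taken once or repeated $y_i$ times for some $i$. So $L$ and the places where the blocks change are affine functions of $y$. Between two such places, the data $a(i),q(i),Q_i$ are periodic, with a fixed period. It follows from their definitions that $U$, $\Pi$, $t=t(y)$, $C$ and $N=N(y)$ are given by first-order formulas in $(\ZZ,+,<)$, with $y$ as parameter, which can be computed from $Q$.

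Given degrees $d_1,\dots,d_{11}$, put $y_i:=d_{i+2}-d_2$. If $d_1=d$, $y\in\NN^9$ and $d_2>t(y)$, assign to them the set $(\MM^0\setminus T_{t(y)})\cup N(y)$. Otherwise assign $\MM^0$. Quantifier elimination for Presburger arithmetic turns this into a linear rule. Every $y\in\NN^9$ occurs. So, by Theorem \ref{main}, all the sets are generic bases if and only if $Q$ has no zero in $\NN^9$.
\end{proof}

\section{Staircases in Two and Three Variables}\label{low}

Macaulay's box and the bases of \citet{BU} are staircases with $h(j)$ monomials of each degree $j$. We now show that, in at most three variables, these two properties alone make a set a generic basis. In this section $\KK$ has characteristic zero, so we may take $\KK=\CC$.

\begin{theorem}\label{two}
Let $n=2$. A staircase $\MM$ of $\bd$ monomials is a generic basis if and only if $\#\MM_{\le j}\le H(j)$ for all $j$.
\end{theorem}

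\begin{theorem}\label{three}
Let $n=3$. Every staircase $\MM$ with $\#\MM_j=h(j)$ for all $j$ is a generic basis.
\end{theorem}

We use two facts about a Hilbert function $\psi$ of a finite subscheme of $\PP^2$; both are recalled in \citet[Section 1]{DV}. First, the difference $\psi'(j):=\psi(j)-\psi(j-1)$ is a \emph{Castelnuovo function}: it equals $j+1$ up to some point, and is non-increasing from there on. Second, the subschemes with Hilbert function $\psi$ form a smooth connected stratum of the Hilbert scheme \citep{Got}. On this stratum the graded pieces $(I_Z)_j$ of the ideals form vector bundles.

\begin{proposition}\label{stratum}
Let $\psi$ be the Hilbert function of a subscheme of $\PP^2$ of length $e$. Let $S\subset\NN^2$ be a staircase with $e$ elements and $\#S_{\le j}\le\psi(j)$ for all $j$. Then a general $Z$ in the stratum of $\psi$ lies in the affine plane, and $S$ is a basis of its coordinate ring.
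\end{proposition}

\begin{proof}
The condition is open, so one example suffices. We use points on lines, as in \citet{GMR}. For $1\le i\le\max\psi'$, the set $\{j:\psi'(j)\ge i\}$ is an interval starting at $i-1$. Let $n_i$ be its size; then $n_i+i$ is non-increasing. Let $Z$ consist of $n_i$ general points on the line $l_i:=x_2-\gamma_ix_1=0$, for each $i$, with general slopes $\gamma_i$.

The polynomials $l_1\cdots l_{i-1}x_1^a$ with $0\le a<\min(n_i,j-i+2)$ have degree at most $j$ and are independent on $Z$, and there are $\psi(j)$ of them. The indices with $n_i>j-i+2$ are $1,\dots,r$ for some $r\ge0$. The first $r$ lines impose $\sum_{i\le r}\max(0,j-i+2)$ conditions in degree $j$, and the other points at most $\sum_{i>r}n_i$. The total is again $\psi(j)$. So $Z$ has Hilbert function $\psi$.

Put $m_j:=\#S_j$. We claim that there is a matrix of zeros and ones with row sums $n_i$ and column sums $m_j$. By the Gale--Ryser theorem \citep{Rys}, it exists if $\sum_{i\le r}n_i\le\sum_j\min(m_j,r)$ for all $r$. The left side is $\sum_j\min(\psi'(j),r)$, so the condition reads
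$$\sum_j\max(0,m_j-r)\le\sum_j\max(0,\psi'(j)-r).$$
As $S$ is a staircase, $(m_j)$ is also a Castelnuovo function. If the set of $j$ with $m_j>r$ is not empty, it is an interval $[r,b]$, and $m_j=j+1$ for $j<r$. Then
$$\sum_{j=r}^bm_j=\#S_{\le b}-\binom{r+1}2\le\psi(b)-\psi(r-1)=\sum_{j=r}^b\psi'(j),$$
which proves the claim.

Using this matrix, assign a degree $j(z)$ to each point $z\in Z$, so that points on one line have distinct degrees and the degree $j$ is used $m_j$ times. The value of $x_1^ax_2^b$ at $z=(\tau_z,\gamma_i\tau_z)$ is $\gamma_i^b\tau_z^{a+b}$. In the determinant of the values of $S$ on $Z$, the coefficient of $\prod_z\tau_z^{j(z)}$ is, up to sign, a product over $j$ of generalized Vandermonde determinants $\det(\gamma_i^b)$. In each of them the slopes are distinct and so are the exponents. Hence the determinant is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
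The inequalities are necessary because $\dim\cA_{\le j}=H(j)$. Conversely, the complete intersections of type $(d_1,d_2)$ have Hilbert function $H$, and they are open in its stratum. Indeed, their two equations extend to nearby subschemes of the stratum, remain coprime, and define a scheme of the same length. By Proposition \ref{stratum}, $\MM$ is a basis for one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Fix $t$ with $1\le t\le\rho$. Call a subspace $V\subset\CC[x_1,x_2,x_3]_t$ of dimension $h(t)$ \emph{good} if $V+(g_1,g_2,g_3)_t$ is the whole space for some forms $g_i$ of degrees $d_i$. By Proposition \ref{facts}, it suffices to show that the span of $\MM_t$ is good.

The good subspaces form an open set stable under ${\rm GL}_3$. Under the apolarity pairing, the span of $\MM$ is the orthogonal of a monomial ideal. The generic initial ideal of this ideal lies in the closure of its orbit, has the same Hilbert function, and is strongly stable \citep[Section 15.9]{Eis}. So we may assume that $\MM$ is closed under replacing a factor $x_1$ or $x_2$ by $x_3$. Then
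$$S:=\{(a,b):(a,b,t-a-b)\in\MM\}$$
is a staircase with $h(t)$ elements. Division by $x_3^{t-j}$ shows that $\#S_{\le j}\le\min(h(j),h(t))$ for $j\le t$.

Regard the exponents in $\MM^0_t$ as a set $Z_0$ of $h(t)$ points of the plane $y_1+y_2+y_3=t$, an affine chart of $\PP^2$. Let $\psi$ be its Hilbert function. Forms of degree $j$ are the polynomial functions of degree at most $j$ on this plane. Put $\binom y\alpha:=\prod_i\binom{y_i}{\alpha_i}$. The functions $\binom y\alpha$ with $|\alpha|=t$ are the Lagrange basis for the points $y\in\NN^3$ with $|y|=t$. So $(I_{Z_0})_t$ is spanned by those with $\alpha\notin\MM^0$. It therefore equals $(g_1,g_2,g_3)_t$, where $g_i:=\binom{y_i}{d_i}\in(I_{Z_0})_{d_i}$.

For $j\le t$, consider the matrix of the numbers $\binom y\alpha$ with $y\in\MM^0_t$ and $\alpha\in\MM^0_j$. Up to scaling its rows and columns, it is the matrix of multiplication by $(x_1+x_2+x_3)^{t-j}$ from degree $j$ to degree $t$ in $\CC[x]/(x_1^{d_1},x_2^{d_2},x_3^{d_3})$. This map has maximal rank \citep{Sta}. Hence $\psi(j)\ge\min(h(j),h(t))$ for $j\le t$, and $\#S_{\le j}\le\psi(j)$ for all $j$.

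For $Z$ near $Z_0$ in the stratum of $\psi$, the $g_i$ extend to forms in $I_Z$ that still generate $(I_Z)_t$. For a general such $Z$, Proposition \ref{stratum}, applied in the chart $x_3=1$, shows that $\MM_t$ is a basis modulo $(I_Z)_t$. So its span is good.
\end{proof}

Neither theorem holds with one more variable. The obstruction is the low degree of univariate subresultants, which also underlies the computation of \citet{CS}.

\begin{example}
Take the degrees $(4,4,11)$. Let $\MM$ consist of the $121$ monomials of degree at most $10$ that have degree at most $1$ in $x_1$, together with $x_3^{11},\dots,x_3^{65}$. This is a staircase of $\bd=176$ monomials. For $j\le10$ we have $\#\MM_{\le j}=(j+1)^2$, while $H$ takes the values $1,4,10,20,33,48,64,80,96,112,128$ and then increases strictly until it reaches $176$. So $\#\MM_{\le j}\le H(j)$ for all $j$. However, the first subresultant polynomial of $f_1$ and $f_2$ with respect to $x_1$ is a non-zero element of the ideal, linear in $x_1$ and of total degree $10$. So $\MM$ is not a generic basis.

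For the degrees $(4,4,11,11)$, the $h(j)$ lexicographically smallest monomials of each degree $j$ form a staircase. Since $h(10)=128\ge121$, it contains every monomial of degree at most $10$ that has degree at most $1$ in $x_1$. It fails to be a generic basis for the same reason.
\end{example}

\end{document}
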